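\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{fact}{Fact}

\title[Smooth norms of every finite order]{A superreflexive space with smooth norms of every finite order and no $C^\infty$-smooth norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable superreflexive Banach space with an unconditional basis which has an equivalent $C^k$-smooth norm for every $k\in\N$, but no equivalent $C^\infty$-smooth norm. One of its complemented subspaces has a $C^\infty$-smooth norm but no real analytic norm. Both spaces have a separating polynomial of degree four. Hence the theorems of Deville and Kurzweil, by which smooth bump functions of all finite orders on a separable reflexive space yield $C^\infty$-smooth and analytic approximation, have no counterpart for norms. The spaces are $\ell_4$-sums of finite-dimensional lattices whose convexity comes from concentration of measure.
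\end{abstract}
\maketitle

\section{Introduction}

Higher order smoothness is a very restrictive condition on a Banach space, especially if the space contains no copy of $c_0$. General accounts of this part of renorming theory can be found in \cite{DGZ93,HJ14,GMZ22}.

The best illustration is a theorem of Deville \cite{Dev89,Dev90}: a space not containing $c_0$ has a $C^\infty$-smooth bump function if and only if it has a separating polynomial. It is even enough to have a $C^k$-smooth bump for every finite $k$. Indeed, such a space is superreflexive \cite{FWZ83}, so it can be renormed with modulus of convexity of power type \cite{Pis75}, and then Theorem 1.1 in \cite{DGJ99} applies. In the separable case, a separating polynomial in turn makes every continuous function a uniform limit of real analytic ones, by a theorem of Kurzweil \cite{Kur54}. Thus, for arbitrary functions on separable spaces without $c_0$, there is no difference between smoothness of all finite orders, infinite smoothness and analyticity.

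In separable spaces, the theory of smooth norms has largely run parallel to that of smooth functions. For instance, H\'ajek and Talponen \cite{HTa14}, completing work of Deville, Fonf and H\'ajek \cite{DFH96}, proved that if a separable space has one $C^k$-smooth norm, then such norms approximate every equivalent norm. Quilis \cite{Qui22} used this theorem to build $C^k$-smooth norms whose smoothness deteriorates along a sequence of points of the sphere. In this paper we place a deterioration of smoothness in the space itself, in such a way that no renorming can remove it. It affects only convex functions, and it shows that the parallel breaks down at the top of the scale.

The idea is the following. On the functions defined on a large finite product space we consider a positive definite quadratic form $Q$, depending on an integer parameter $q$. The quartic $u\mapsto Q(u^2)$ is not convex, because the gradient of $Q$ at a non-negative function may take negative values. Convexity can be restored in two ways. We may add a polynomial, at the price of changing the quartic by a factor of $q$. Alternatively, since the gradient is appreciably negative only on a set of exponentially small measure, we may add a non-polynomial term whose derivatives of order less than $q/2$ are negligible. To get a $C^k$-smooth norm on a sum of such spaces, we use the first correction for small $q$ and the second one for large $q$. A $C^\infty$-smooth norm, on the other hand, would provide a nearly polynomial correction at a price independent of $q$, and we show that there is none.

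Our two main results are these:

\begin{thmx}\label{ThmA}
There is a separable superreflexive Banach space, with a $1$-unconditional basis and a separating polynomial of degree four, which admits an equivalent $C^k$-smooth norm for every $k\in\N$, but no equivalent $C^\infty$-smooth norm. In fact, every equivalent norm fails to have a Taylor expansion of some finite order at some non-zero point.
\end{thmx}

\begin{thmx}\label{ThmB}
There is a separable superreflexive Banach space, with a $1$-unconditional basis and a separating polynomial of degree four, which admits an equivalent $C^\infty$-smooth norm, but no equivalent real analytic norm.

Moreover, given any sequence $\{\mu_j\}_{j\in\N}$ of positive numbers, the space can be chosen so that every equivalent $C^\infty$-smooth norm $\vertiii{\cdot}$ has a non-zero point in no neighborhood of which the bounds $\|D^j\vertiii{\cdot}\|\leq C^j\mu_j$, $j\in\N$, hold with a single constant $C$.
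\end{thmx}

They give negative answers to the two questions that ask for the norm versions of the theorems above.

\begin{question}
If a separable reflexive space has a $C^k$-smooth norm for every $k\in\N$, does it have a $C^\infty$-smooth norm?
\end{question}

In the space of Theorem \ref{ThmA}, every equivalent norm can be approximated uniformly on bounded sets by $C^k$-smooth norms for each finite $k$ \cite{HTa14}, and also by real analytic functions \cite{Kur54}. Only the combination of convexity and infinite smoothness is impossible.

\begin{question}
If a separable reflexive space has a $C^\infty$-smooth norm, does it have a real analytic norm?
\end{question}

The closest earlier result that we know is due to H\'ajek and Troyanski \cite{HTr01}, who found a separable space with a $C^\infty$-smooth norm and no analytic norm. Their example is an Orlicz sequence space containing $c_0$, so it lies outside the scope of Deville's theorem. Notice that a convex separating polynomial yields an analytic norm, by symmetrization and the implicit function theorem. Therefore, even a $C^\infty$-smooth norm on a superreflexive space does not guarantee a convex separating polynomial. We do not know whether an analytic norm does.

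Some of our tools are borrowed. The use of Stegall's variational principle to extract information from a Taylor expansion at one point follows Deville, Gonzalo and Jaramillo \cite{DGJ99}; see also \cite{FPWZ89}. Averaging a smooth function over signs and permutations is a classical device, used for example in \cite{NS73}. The combination of entropy with Pinsker's inequality in Lemma \ref{Lem_concentration} is a standard argument in concentration of measure, in the spirit of Marton \cite{Mar86}.

The paper is organized as follows. Section 2 collects the notation and the known results that we need. In Section 3 we define the finite-dimensional spaces and prove the two estimates on which everything rests. In Section 4 we form their $\ell_4$-sums and prove Theorems \ref{ThmA} and \ref{ThmB}.

\section{Notation and preliminaries}

We work over the reals. The original norm of a space is written $\|\cdot\|$, and other equivalent norms are written $\vertiii{\cdot}$. Smoothness is always meant in the Fr\'echet sense and, for norms, away from the origin.

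If $T$ is a continuous $j$-homogeneous polynomial, then $\|T\|$ is the supremum of $|T|$ on the unit ball, and $\check T$ is the associated symmetric $j$-linear form. We use the polarization formula
\begin{equation}\label{Eq_polarization}
\check T(a_1,\dots,a_j)=\frac{1}{j!}\sum_{V\subset\{1,\dots,j\}}(-1)^{j-|V|}\,T\Big(\sum_{l\in V}a_l\Big).
\end{equation}
It shows in particular that a pointwise convergent series of $j$-homogeneous polynomials, whose sum is bounded on the unit ball, defines a continuous $j$-homogeneous polynomial. A continuous polynomial $P$ is \emph{separating} if $P(0)=0$ and its infimum on the unit sphere is positive.

A function $f$ has a \emph{Taylor expansion of order $k$ at $x$} if
$$f(x+h)=f(x)+\sum_{j=1}^kT_j(h)+o(\|h\|^k)$$
for some continuous $j$-homogeneous polynomials $T_j$. These polynomials are unique and do not depend on $k$. If $f$ has such an expansion, so do its positive integer powers. A real analytic function is $C^\infty$-smooth and satisfies, near each point, $\|D^jf\|\leq C^jj!$ for all $j\in\N$ and some constant $C$.

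We need two results from Banach space theory. First, a space with a $C^2$-smooth norm which does not contain $c_0$ is superreflexive (\cite{FWZ83}; see also Section V.3 in \cite{DGZ93}). Second, Stegall's variational principle \cite{Ste78}: if $f$ is continuous and bounded below on a closed ball of a reflexive space $X$, then there are functionals $g\in X^*$ of arbitrarily small norm such that $f+g$ attains its minimum on that ball.

Smooth norms will be obtained in the usual way:

\begin{fact}\label{Fact_Minkowski}
Let $k\in\N\cup\{\infty\}$, and let $\Phi$ be an even, convex and $C^k$-smooth function on $U=\{u\in X\colon\|u\|<2\}$ such that $\Phi(0)=0$ and $\Phi(u)\geq\|u\|^4/2$. Then $\{u\in U\colon\Phi(u)\leq1\}$ is the unit ball of an equivalent $C^k$-smooth norm on $X$.
\end{fact}
\begin{proof}
The set is a convex symmetric neighborhood of $0$. It is contained in the ball of radius $2^{1/4}$, so it is closed and bounded. If $\Phi(u)=1$, then convexity gives $D\Phi(u)(u)\geq\Phi(u)-\Phi(0)=1$. Hence the implicit function theorem applies to the equation $\Phi(u/t)=1$, which defines the Minkowski functional.
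\end{proof}

Finally, let $S$ be a finite set and let $\Omega=S^n$ carry the uniform probability $\mathbb P$. We write $\E$ for the expectation, $\E_i$ for the conditional expectation given the $i$-th coordinate, $\|\cdot\|_p$ for the norm of $L_p(\mathbb P)$, and $\langle a,b\rangle=\E(ab)$. Gradients on $\R^\Omega$ refer to this inner product. Products and inequalities in $\R^\Omega$ are pointwise, and $\one$ is the constant function $1$.

If $g\geq0$, $\E g=1$ and $g_i=\E_ig$, then the subadditivity of entropy and Pinsker's inequality state that
\begin{equation}\label{Eq_entropy}
\sum_{i=1}^n\E(g_i\log g_i)\leq\E(g\log g),\qquad \E(1-g_i)_+\leq\Big(\tfrac12\E(g_i\log g_i)\Big)^{1/2}.
\end{equation}
Hoeffding's inequality states that a sum of $n$ independent variables with values in $[0,1]$ exceeds its mean by $t>0$ or more with probability at most $e^{-2t^2/n}$. These three inequalities can be found in Chapters 2 and 4 of \cite{BLM13}.

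\section{A finite-dimensional lattice with suitable properties}

In this section we associate a finite-dimensional normed lattice to each pair of integers $q\geq4$ and $J\geq1$. Let $m=m_q$ be the least positive integer with $m\geq480q^3\log(8m)$, and put
$$R=8m,\qquad n=mJ,\qquad N=R^J,\qquad\lambda=N^{20},\qquad\varepsilon=\frac1q.$$
Thus $m$ and $R$ depend only on $q$, while $N$ tends to infinity with $J$. We will repeatedly use that
\begin{equation}\label{Eq_parameters}
m\geq480q,\qquad N\geq8n,\qquad\varepsilon n\geq1,\qquad\varepsilon^2n\geq24q\log\lambda.
\end{equation}
Let $S=\{1,\dots,\lambda^2\}$ and $\Omega=S^n$.

\subsection{Definition of the quadratic form}

Consider the self-adjoint operator
$$La=\sum_{i=1}^n\E_ia-(1-\varepsilon)n\,\E a,\qquad a\in\R^\Omega,$$
and the quadratic forms
\begin{align*}
Q(a)&=\langle La,a\rangle+\lambda^{-2}\|a\|_2^2=\sum_{i=1}^n\|\E_ia-\E a\|_2^2+\varepsilon n(\E a)^2+\lambda^{-2}\|a\|_2^2,\\
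Q^+(a)&=Q(a)+(1-\varepsilon)n(\E a)^2=\sum_{i=1}^n\|\E_ia\|_2^2+\lambda^{-2}\|a\|_2^2.
\end{align*}
Both are positive definite, so $[a]=Q(a)^{1/2}$ is a norm. The following inequalities are immediate:
\begin{equation}\label{Eq_Q}
Q\leq Q^+\leq qQ,\qquad|\E a|\leq[a],\qquad\lambda^{-1}\|a\|_2\leq[a]\leq N^{1/2}\|a\|_2.
\end{equation}
Since $\|\E_ia\|_\infty\leq\lambda^2\|a\|_1$ and $2n\leq\lambda$, we also have
\begin{equation}\label{Eq_L}
\|La\|_\infty\leq\lambda^3\|a\|_1.
\end{equation}

The form $Q^+$ is increasing on the positive cone. The form $Q$ is not, because $La$ may take negative values for $a\geq0$. Our first lemma says that this happens very rarely. Write
$$\mathcal C=\{a\in\R^\Omega\colon a\geq0,\ \|a\|_2\leq\lambda^2\},\qquad W(a)=\{\omega\in\Omega\colon La(\omega)\leq-\lambda^{-3}\}.$$

\begin{lemma}\label{Lem_concentration}
If $a\in\mathcal C$, then $\mathbb P(W(a))\leq\lambda^{-12q}$.
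\end{lemma}
\begin{proof}
We may assume that $W(a)$ is not empty. Since $La\geq-n\E a$, this gives $\E a\geq\lambda^{-4}$. Put $g=a/\E a$ and $g_i=\E_ig$. Then $\|g\|_2\leq\lambda^6$, and Jensen's inequality for the probability $g\,d\mathbb P$ yields
$$\E(g\log g)\leq\log\E g^2\leq12\log\lambda.$$
By \eqref{Eq_entropy}, the Cauchy--Schwarz inequality and \eqref{Eq_parameters},
$$\sum_{i=1}^n\E(1-g_i)_+\leq(6n\log\lambda)^{1/2}\leq\frac{\varepsilon n}{2}.$$
On $W(a)$ we have $\sum_ig_i<(1-\varepsilon)n$, and hence $\sum_i(1-g_i)_+>\varepsilon n$. The variables $(1-g_i)_+$ are independent and take values in $[0,1]$. Hoeffding's inequality and \eqref{Eq_parameters} give $\mathbb P(W(a))\leq e^{-\varepsilon^2n/2}\leq\lambda^{-12q}$.
\end{proof}

\subsection{Definition of the norm}

Fix, independently of $q$ and $J$, a $C^\infty$-smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $\theta(t)=-2t\chi(\lambda^3t)$. Then $\theta$ vanishes on $[-\lambda^{-3},\infty)$, and
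\begin{equation}\label{Eq_theta}
0\leq\theta(t)\leq2|t|,\qquad2t+\theta(t)\geq-4\lambda^{-3}\qquad(t\in\R).
\end{equation}
We correct $Q$ by means of the $C^\infty$-smooth functions
$$G(a)=\E\big(a\,\theta(La)\big),\qquad F(a)=Q(a)+5\lambda^{-3}\E a+G(a).$$

\begin{lemma}\label{Lem_derivatives}
There are constants $\kappa_j$, $j\geq0$, independent of $q$ and $J$, such that for every $a\in\mathcal C$:
\begin{itemize}
\item[(i)] $|D^jG(a)(b_1,\dots,b_j)|\leq\kappa_j\lambda^{6j+7-6q}\,\|b_1\|_2\cdots\|b_j\|_2$ for all $j\geq0$ and $b_1,\dots,b_j\in\R^\Omega$.
\item[(ii)] $\nabla G(a)\geq\theta(La)-\kappa_1\lambda^{13-6q}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j\geq1$ the function $|\theta^{(j)}|$ is bounded by $\lambda^{3j-3}$ times a constant depending only on $j$. Moreover, $\|La\|_\infty\leq\lambda^5$ by \eqref{Eq_L}. Hence there are constants $\kappa_j'$ such that $|\theta^{(j)}(La)|\leq\kappa_j'\lambda^{3j+5}\one_{W(a)}$ for all $j\geq0$. By Lemma \ref{Lem_concentration} and the Cauchy--Schwarz inequality,
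\begin{equation}\label{Eq_small}
\|b\,\theta^{(j)}(La)\|_1\leq\kappa_j'\lambda^{3j+5-6q}\|b\|_2\qquad(b\in\R^\Omega).
\end{equation}
Now
$$D^jG(a)(b_1,\dots,b_j)=\E\Big(a\,\theta^{(j)}(La)\prod_{l}Lb_l\Big)+\sum_{l}\E\Big(b_l\,\theta^{(j-1)}(La)\prod_{l'\neq l}Lb_{l'}\Big).$$
Item (i) follows from \eqref{Eq_small}, since $\|a\|_2\leq\lambda^2$ and $\|Lb_l\|_\infty\leq\lambda^3\|b_l\|_2$. For (ii), observe that
$$\nabla G(a)=\theta(La)+L\big(a\,\theta'(La)\big).$$
By \eqref{Eq_L} and \eqref{Eq_small}, the last term is bounded in absolute value by $\kappa_1'\lambda^{13-6q}$.
\end{proof}

Fix an integer $q_0\geq\max\{4,4\kappa_0,\kappa_1,\kappa_2\}$. From now on we assume that $q\geq q_0$; in particular, $\lambda\geq q_0$. Let $\Gamma$ be the finite group of all maps $u\mapsto\varsigma\cdot(u\circ\rho)$ on $\R^\Omega$, where $\varsigma\in\{-1,1\}^\Omega$ and $\rho\in\operatorname{Sym}(S)^n$ acts on $\Omega$ coordinatewise.

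\begin{lemma}\label{Lem_norm}
The function $u\mapsto F(u^2)$ is convex on $\mathcal D=\{u\in\R^\Omega\colon\|u\|_4\leq\lambda\}$, and $\mathcal D$ contains every $u$ with $Q(u^2)\leq\lambda^2$. The set $\{u\in\mathcal D\colon F(u^2)\leq1\}$ is the unit ball of a $\Gamma$-invariant norm $\|\cdot\|_E$ on $\R^\Omega$, which satisfies
\begin{equation}\label{Eq_norm}
Q(u^2)\leq\|u\|_E^4\leq2Q(u^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $a\in\mathcal C$. By \eqref{Eq_theta} and Lemma \ref{Lem_derivatives},
$$\nabla F(a)\geq2La+\theta(La)+2\lambda^{-2}a+5\lambda^{-3}-\kappa_1\lambda^{13-6q}\geq\lambda^{-3}-\kappa_1\lambda^{13-6q}\geq0,$$
and
$$D^2F(a)(b,b)\geq\big(2\lambda^{-2}-\kappa_2\lambda^{19-6q}\big)\|b\|_2^2\geq0.$$
Hence $F$ is increasing and convex on the convex set $\mathcal C$. Since $u\in\mathcal D$ exactly when $u^2\in\mathcal C$, for $u,v\in\mathcal D$ we get
$$F\Big(\Big(\frac{u+v}{2}\Big)^2\Big)\leq F\Big(\frac{u^2+v^2}{2}\Big)\leq\frac{F(u^2)+F(v^2)}{2}.$$
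This proves convexity. The second assertion follows from \eqref{Eq_Q}.

The set in the statement is therefore closed and convex. It is $\Gamma$-invariant because $L$ commutes with the action of $\operatorname{Sym}(S)^n$. Since $F\geq Q$ on $\mathcal C$, it is contained in $\{u\colon Q(u^2)\leq1\}$. Conversely, if $Q(u^2)\leq1/2$, then $u\in\mathcal D$, $\E u^2\leq1$ and
$$F(u^2)\leq\tfrac12+5\lambda^{-3}+\kappa_0\lambda^{7-6q}\leq1.$$
These two inclusions give \eqref{Eq_norm}.
\end{proof}

We denote the space $(\R^\Omega,\|\cdot\|_E)$ by $E_{q,J}$. Its canonical basis is $1$-unconditional.

\subsection{Quantitative estimates for increasing functions}

For $1\leq i\leq n$, let $v_i=\lambda\one_{\{\omega_i=1\}}$. Then $\|v_i\|_2=1$ and $\E v_i=\lambda^{-1}$, so
\begin{equation}\label{Eq_vi}
Q(v_i)=1+\varepsilon n\lambda^{-2}\in[1,4],\qquad\text{while}\qquad Q(\one)=\varepsilon n+\lambda^{-2}\leq\frac{2n}{q}.
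\end{equation}
The next lemma shows that the quadratic part of an increasing and nearly polynomial function cannot behave like this: if it is large at every $v_i$, then its value at $\one$ must be of order $n$. The point is that the required order of approximation depends only on $q$.

\begin{lemma}\label{Lem_obstruction}
Let $\Psi$ be a real function on the positive cone of $\R^\Omega$. For $1\leq j\leq m$, let $H_j$ be a $j$-homogeneous polynomial on $\R^\Omega$ which is invariant under $\operatorname{Sym}(S)^n$. The following conditions cannot hold simultaneously:
\begin{itemize}
\item[(i)] $\Psi(a)\leq\Psi(b)$ whenever $0\leq a\leq b$.
\item[(ii)] $|\check H_j(a_1,\dots,a_j)|\leq N^j[a_1]\cdots[a_j]$ for all $j\leq m$ and $a_1,\dots,a_j\geq0$.
\item[(iii)] $\big|\Psi(a)-\sum_{j=1}^mH_j(a)\big|\leq(N[a])^{m+1}$ whenever $a\geq0$ and $[a]\leq N^{-14}$.
\item[(iv)] $|H_1(\one)|\leq N^{-38}$, $|H_2(\one)|\leq n/8$, and $H_2(v_i)\geq3/4$ for all $i\leq n$.
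\end{itemize}
\end{lemma}
\begin{proof}
Suppose that all four conditions hold. We will find non-negative functions $h_\eta$ and $b_\eta$, indexed by $\eta\in\Omega$, such that on average $\Psi$ decreases when a small multiple of $b_\eta$ is added to a small multiple of $h_\eta$.

We begin by diagonalizing $H_2$. Identify $\R^\Omega$ with the $n$-th tensor power of $\R^S$, and let $\E_S$ be the averaging projection on $\R^S$. For $I\subset\{1,\dots,n\}$, let $\Delta_I$ be the tensor product of $\mathrm{Id}-\E_S$ in the coordinates of $I$ and $\E_S$ in the others. These are mutually orthogonal projections whose sum is the identity. By invariance, the entry of the matrix of $\check H_2$ at $(\omega,\omega')$ depends only on the set $\{i\colon\omega_i=\omega'_i\}$. This matrix is thus a linear combination of tensor products of identity matrices and constant matrices. Hence there are scalars $\beta_I$ with
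$$\check H_2(a,b)=\sum_I\beta_I\langle\Delta_Ia,b\rangle.$$

\begin{claim}\label{Claim_beta}
We have $|\beta_\emptyset|\leq n/8$, $\beta_{\{i\}}\geq1/2$ for all $i$, and $|\beta_I|\leq4N^{-37}$ whenever $|I|\geq2$.
\end{claim}
\begin{proof}
The first two assertions follow from (iv), because $H_2(\one)=\beta_\emptyset$ and
$$H_2(v_i)=\lambda^{-2}\beta_\emptyset+(1-\lambda^{-2})\beta_{\{i\}}.$$
Let $|I|\geq2$, put $p=2\lambda^{-2}$, and consider
$$e=\prod_{i\in I}p^{-1/2}\big(\one_{\{\omega_i=1\}}-\one_{\{\omega_i=2\}}\big).$$
Then $\Delta_Ie=e$ and $\|e\|_2=1$, so $\beta_I=H_2(e)$. The number $\|\E_i|e|\|_2^2$ equals $p^{|I|-1}$ if $i\in I$, and $p^{|I|}$ otherwise. The positive and negative parts of $e$ therefore satisfy
$$Q(e_\pm)\leq Q^+(e_\pm)\leq Q^+(|e|)\leq np+\lambda^{-2}\leq N\lambda^{-2}.$$
By (ii), $|\beta_I|\leq4N^3\lambda^{-2}=4N^{-37}$.
\end{proof}

Now partition $S$ into $R$ sets $S_1,\dots,S_R$ of equal size, which is possible because $R$ divides $\lambda^2$. Partition $\{1,\dots,n\}$ into $J$ sets $I_1,\dots,I_J$ of size $m$. For $\eta\in\Omega$, define
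$$z_{i,\eta}(\omega)=\sum_{r=1}^R\one_{S_r}(\omega_i)\one_{S_r}(\eta_i),\qquad h_\eta=\prod_{t=1}^J\Big(1-\sum_{i\in I_t}z_{i,\eta}\Big)^2,\qquad b_\eta=R^n\prod_{i=1}^nz_{i,\eta}.$$
Thus $z_{i,\eta}$ is the indicator of the event that $\omega_i$ and $\eta_i$ lie in the same part of $S$. Both $h_\eta$ and $b_\eta$ are non-negative.

\begin{claim}\label{Claim_negative}
For every $\eta\in\Omega$ we have $\check H_2(h_\eta,b_\eta)\leq-\frac{1}{2N}$.
\end{claim}
\begin{proof}
Write $z_i=z_{i,\eta}$ and $\tau_I=\langle\Delta_Ih_\eta,b_\eta\rangle$. Since $z_i^2=z_i$,
\begin{equation}\label{Eq_multilinear}
h_\eta=\prod_{t=1}^J\Big(1-\sum_{i\in I_t}z_i+2\sum_{\substack{i,i'\in I_t\\ i<i'}}z_iz_{i'}\Big).
\end{equation}
A coordinatewise computation shows that $\langle\Delta_I\prod_{i\in V}z_i,b_\eta\rangle$ equals $R^{-|V\setminus I|}(1-1/R)^{|I|}$ if $I\subset V$, and vanishes otherwise. Hence $\tau_I$ is the coefficient of $\prod_{i\in I}y_i$ in the polynomial obtained from \eqref{Eq_multilinear} by substituting $1/R+(1-1/R)y_i$ for $z_i$.

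After this substitution, each of the $J$ factors has constant term
$$c=1-\frac mR+\frac{m(m-1)}{R^2}\in\Big[\frac78,1\Big].$$
The coefficient of each of its variables $y_i$ is
$$\Big(1-\frac1R\Big)\Big(-1+\frac{2(m-1)}{R}\Big)\leq-\frac12,$$
and the absolute values of all its coefficients add up to at most $1+m^2\leq R^2$. Therefore
$$\tau_\emptyset=c^J\geq\frac1N,\qquad\tau_{\{i\}}\leq-\frac{\tau_\emptyset}{2},\qquad\sum_I|\tau_I|\leq N^2.$$
By Claim \ref{Claim_beta}, and since $n\geq8$,
\[
\check H_2(h_\eta,b_\eta)=\sum_I\beta_I\tau_I\leq\tau_\emptyset\Big(\frac n8-\frac n4\Big)+4N^{-35}\leq-\frac1{2N}.\qedhere
\]
\end{proof}

The functions $b_\eta$ have very large norm, so (ii) alone does not control the terms of higher degree. They become small after averaging over $\eta$, an operation which we denote by $\operatorname{Av}_\eta$.

\begin{claim}\label{Claim_higher}
We have $[h_\eta]\leq N^5$, $[b_\eta]\leq N^m$ and $\operatorname{Av}_\eta b_\eta=\one$. Moreover, for $1\leq j<m$,
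$$\big|\operatorname{Av}_\eta\check H_{j+1}(h_\eta,\dots,h_\eta,b_\eta)\big|\leq N^{6j+2}.$$
\end{claim}
\begin{proof}
Call a function on $\Omega$ \emph{coarse} if it is constant on each set $S_{r_1}\times\dots\times S_{r_n}$. For coarse $g$, the definition of $b_\eta$ gives
\begin{equation}\label{Eq_reproducing}
\operatorname{Av}_\eta\, g(\eta)b_\eta=g.
\end{equation}
In particular $\operatorname{Av}_\eta b_\eta=\one$. Since $\|b_\eta\|_2=R^{n/2}=N^{m/2}$, the bound on $[b_\eta]$ follows from \eqref{Eq_Q}.

Multiplying out the $2J$ factors in the definition of $h_\eta$, we obtain
$$h_\eta=\sum_{l=1}^\Lambda\pm\,g_l(\eta)\,g_l,\qquad\Lambda=(1+mR)^{2J}\leq N^4,$$
where the $g_l$ are coarse indicator functions, and neither they nor the signs depend on $\eta$. Every indicator function $g$ satisfies $[g]\leq N^{1/2}$, so $[h_\eta]\leq N^5$. By multilinearity and \eqref{Eq_reproducing},
$$\operatorname{Av}_\eta\check H_{j+1}(h_\eta,\dots,h_\eta,b_\eta)=\sum_{l_1,\dots,l_j}\pm\,\check H_{j+1}(g_{l_1},\dots,g_{l_j},\,g_{l_1}\cdots g_{l_j}).$$
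By (ii), this is at most $N^{4j}N^{j+1}N^{(j+1)/2}\leq N^{6j+2}$ in absolute value.
\end{proof}

To finish, put $s=N^{-20}$ and $\sigma=N^{-2m-26}$. Both $[sh_\eta]$ and $[\sigma b_\eta]$ are at most $N^{-15}$, so (iii) applies to $sh_\eta$ and to $sh_\eta+\sigma b_\eta$. The two remainders add up to at most $2N^{-13(m+1)}\leq2\sigma N^{-24}$.

Expand $H_j(sh_\eta+\sigma b_\eta)-H_j(sh_\eta)$ by multilinearity, and add over $j$. By (ii), the terms containing $b_\eta$ at least twice contribute at most
$$\sum_{j\geq2}(2N)^jN^{-15(j-2)}[\sigma b_\eta]^2\leq8\sigma^2N^{2m+2}=8\sigma N^{-24}.$$
The average of the terms containing $b_\eta$ once is estimated by (iv) and Claims \ref{Claim_negative} and \ref{Claim_higher}. Altogether,
\begin{align*}
\frac1\sigma\operatorname{Av}_\eta\big(\Psi(sh_\eta+\sigma b_\eta)-\Psi(sh_\eta)\big)&\leq N^{-38}-\frac{s}{N}+\sum_{j\geq2}(j+1)s^jN^{6j+2}+10N^{-24}\\
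&\leq-N^{-21}+15N^{-24}<0.
\end{align*}
This contradicts (i).
\end{proof}

\section{Constructing the final spaces}

Let $\mathcal I$ be a non-empty set of pairs $(q,J)$ with $q\geq q_0$ and $J\geq1$. We define $X_{\mathcal I}$ as the $\ell_4$-sum of the spaces $E_{q,J}$, $(q,J)\in\mathcal I$, where each $E_{q,J}$ is repeated $\lambda^4$ times. Here $\lambda$ is the number attached to $(q,J)$ in Section 3. We write the elements of $X_{\mathcal I}$ as $u=(u_\nu)_\nu$, and we add the subscript $\nu$ to the objects that belong to the $\nu$-th summand.

The space $X_{\mathcal I}$ is separable and reflexive, and it has a $1$-unconditional basis. By \eqref{Eq_norm}, the formula $P(u)=\sum_\nu Q_\nu(u_\nu^2)$ defines a continuous $4$-homogeneous polynomial with
\begin{equation}\label{Eq_P}
\tfrac12\|u\|^4\leq P(u)\leq\|u\|^4.
\end{equation}
In particular, $P$ is separating.

We first construct the smooth norms.

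\begin{lemma}\label{Lem_smooth}
For every $k\in\N$, the space $X_{\mathcal I}$ admits an equivalent $C^k$-smooth norm. In particular, it is superreflexive. If for each $q$ there are only finitely many $J$ with $(q,J)\in\mathcal I$, then $X_{\mathcal I}$ admits an equivalent $C^\infty$-smooth norm.
\end{lemma}
\begin{proof}
Let $U$ be the open ball of radius $2$ centered at the origin. For an integer $p\geq q_0$ and $u\in U$, put
$$\Phi_p(u)=\sum_{q_\nu<p}Q^+_\nu(u_\nu^2)+\sum_{q_\nu\geq p}F_\nu(u_\nu^2).$$
The terms of the first sum are convex functions of $u$, because $Q_\nu^+$ is convex and increasing on the positive cone. Since $Q_\nu(u_\nu^2)<16$, we have $u_\nu\in\mathcal D_\nu$, so the terms of the second sum are convex on $U$ by Lemma \ref{Lem_norm}. Moreover, $\Phi_p$ is even, $\Phi_p(0)=0$ and $\Phi_p\geq P$. By \eqref{Eq_P} and Fact \ref{Fact_Minkowski}, we only need to check that $\Phi_p$ is finite and smooth for a suitable $p$. We have
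$$\Phi_p(u)=\Big(\sum_{q_\nu<p}Q^+_\nu(u_\nu^2)+\sum_{q_\nu\geq p}Q_\nu(u_\nu^2)\Big)+5\sum_{q_\nu\geq p}\lambda_\nu^{-3}\E u_\nu^2+\sum_{q_\nu\geq p}G_\nu(u_\nu^2).$$

The first term is at most $p\|u\|^4$ by \eqref{Eq_Q}, so it is a continuous polynomial.

For the second term, \eqref{Eq_Q} and \eqref{Eq_norm} give $\E u_\nu^2\leq\|u_\nu\|_{E}^2$. By the Cauchy--Schwarz inequality, the $\lambda^4$ copies of $E_{q,J}$ contribute at most $5\lambda^{-3}\lambda^2\|u\|^2$. Since $\lambda\geq q^{20J}$, we have
\begin{equation}\label{Eq_summable}
\sum_{(q,J)\in\mathcal I}\lambda^{-1}<\infty.
\end{equation}
Hence the second term is also a continuous polynomial.

It remains to study the third term, each summand of which is $C^\infty$-smooth. By \eqref{Eq_Q} and \eqref{Eq_norm}, $\|u_\nu\|_4^2\leq\lambda_\nu\|u\|^2$. Thus all derivatives of the quadratic map $u\mapsto u_\nu^2\in L_2(\Omega_\nu)$ have norm at most $4\lambda_\nu$ on $U$. By Lemma \ref{Lem_derivatives} and the chain rule, the $j$-th derivative of $u\mapsto G_\nu(u_\nu^2)$ is bounded on $U$ by $K_j\lambda_\nu^{7j+7-6q_\nu}$, where $K_j$ depends only on $j$. The copies of $E_{q,J}$ together contribute at most $K_j\lambda^{7j+11-6q}$. This is at most $K_j\lambda^{-1}$ if $0\leq j\leq k$ and $q\geq2k+2$. By \eqref{Eq_summable}, the series
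$$\sum_{q_\nu\geq2k+2}G_\nu(u_\nu^2)$$
converges uniformly on $U$ together with its derivatives up to order $k$.

Therefore $\Phi_p$ is $C^k$-smooth when $p\geq2k+2$. Superreflexivity follows from the case $k=2$, since $X_{\mathcal I}$ is reflexive. Under the additional hypothesis, for each $k$ there are only finitely many $\nu$ with $q_\nu<2k+2$, so $\Phi_{q_0}$ is $C^k$-smooth for every $k$.
\end{proof}

We now turn to an arbitrary equivalent norm, and locate the point at which its smoothness will fail.

\begin{lemma}\label{Lem_variational}
Let $\vertiii{\cdot}$ be an equivalent norm on $X_{\mathcal I}$, and let $\varphi=\vertiii{\cdot}^6$. There are a point $x\neq0$, a number $r>0$ and a continuous $2$-homogeneous polynomial $\Pi$ such that
\begin{equation}\label{Eq_gap}
\frac{\varphi(x+h)+\varphi(x-h)}{2}-\varphi(x)\geq P(h)+\Pi(h)\qquad\text{whenever }\|h\|\leq r.
\end{equation}
\end{lemma}
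\begin{proof}
By \eqref{Eq_P}, the function $\varphi-P$ vanishes at $0$, is negative at some point, and is positive on every large enough sphere. Apply Stegall's principle on a large ball. If the functional $g$ is small enough, then the minimum of $\varphi-P+g$ is attained at an interior point $x\neq0$. For small $h$, comparing the value at $x$ with the values at $x\pm h$ gives
$$\varphi(x+h)+\varphi(x-h)-2\varphi(x)\geq P(x+h)+P(x-h)-2P(x)=2P(h)+12\check P(x,x,h,h).$$
Take $\Pi(h)=6\check P(x,x,h,h)$.
\end{proof}

The next theorem quantifies the failure of smoothness at this point. This is where the repetition of the summands is used: it makes all terms of degree two negligible.

\begin{theorem}\label{Thm_main}
Let $\varphi$, $x$, $r$ and $\Pi$ be as in Lemma \ref{Lem_variational}. Let $(q,J)\in\mathcal I$, with associated numbers $m$ and $N$. Suppose that there are a constant $A\geq\max\{1,1/r,\|\Pi\|^{1/2}\}$ and continuous $j$-homogeneous polynomials $T_j$, $1\leq j\leq2m+1$, such that $\|T_j\|\leq A^j$ and
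\begin{equation}\label{Eq_Taylor}
\Big|\varphi(x+h)-\varphi(x)-\sum_{j=1}^{2m+1}T_j(h)\Big|\leq(A\|h\|)^{2m+2}\qquad\text{whenever }\|h\|\leq\frac1A.
\end{equation}
Then $q<32\|T_4\|$ or $N<11A^2$.
\end{theorem}
\begin{proof}
Assume that $q\geq32\|T_4\|$ and $N\geq11A^2$. Write $E=E_{q,J}$ and $M=\lambda^4$, and let $\iota_1,\dots,\iota_M$ be the canonical isometries from $E$ onto its copies in $X_{\mathcal I}$. For a function $f$ on $X_{\mathcal I}$, define a $\Gamma$-invariant function on $E$ by
$$\mathcal Af(u)=\frac{1}{M|\Gamma|}\sum_{l=1}^M\sum_{\gamma\in\Gamma}f(\iota_l\gamma u).$$
Put $\psi=\mathcal A\big(\varphi(x+\cdot)-\varphi(x)\big)$, and $\Psi(a)=\psi(\sqrt a)$ for $a\geq0$.

The polynomials $\mathcal AT_j$ are invariant under all changes of sign, so they contain only monomials in which every exponent is even. Hence $\mathcal AT_j=0$ for odd $j$, and $\mathcal AT_{2j}(u)=H_j(u^2)$ for a $j$-homogeneous polynomial $H_j$ which is invariant under $\operatorname{Sym}(S)^n$. We will verify the four conditions of Lemma \ref{Lem_obstruction}, which gives a contradiction. Throughout we use that $\|\sqrt a\|_E^2\leq2[a]$ for $a\geq0$, by \eqref{Eq_norm}.

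\emph{Condition (i).} The function $\psi$ is convex and invariant under changes of sign. If $0\leq a\leq b$, then $\sqrt a$ is a convex combination of the vectors $\varsigma\sqrt b$, $\varsigma\in\{-1,1\}^\Omega$. Hence $\Psi(a)\leq\Psi(b)$.

\emph{Condition (ii).} For $a\geq0$ we have $|H_j(a)|\leq(2A^2[a])^j$. If $a_1,\dots,a_j\geq0$ and $[a_l]\leq1$ for all $l$, then \eqref{Eq_polarization} gives
$$|\check H_j(a_1,\dots,a_j)|\leq\frac{2^j(2A^2j)^j}{j!}\leq(4eA^2)^j\leq N^j.$$
The general case follows by homogeneity.

\emph{Condition (iii).} If $a\geq0$ and $[a]\leq N^{-14}$, then $\|\sqrt a\|_E\leq1/A$. Averaging \eqref{Eq_Taylor} bounds the remainder by $(2A^2[a])^{m+1}\leq(N[a])^{m+1}$.

\emph{Condition (iv).} Let $T$ be a continuous $2$-homogeneous polynomial on $X_{\mathcal I}$, and let $u\in E$. The sum $\sum_lT(\iota_lu)$ is the average of $T(\sum_l\pm\iota_lu)$ over all choices of signs, and $\|\sum_l\pm\iota_lu\|=M^{1/4}\|u\|_E$. Hence
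$$|\mathcal AT(u)|\leq M^{-1/2}\|T\|\,\|u\|_E^2=\lambda^{-2}\|T\|\,\|u\|_E^2.$$
Applying this to $T_2$ and to $\Pi$, we obtain
\begin{equation}\label{Eq_quadratic}
|H_1(a)|\leq N\lambda^{-2}[a]\qquad\text{and}\qquad|\mathcal A\Pi(\sqrt a)|\leq N\lambda^{-2}[a]\qquad(a\geq0).
\end{equation}
Since $[\one]\leq N^{1/2}$, it follows that $|H_1(\one)|\leq N^{-38}$. Next, by \eqref{Eq_norm} and \eqref{Eq_vi},
$$|H_2(\one)|\leq2\|T_4\|Q(\one)\leq\frac{4\|T_4\|n}{q}\leq\frac n8.$$

Finally, fix $i\leq n$ and let $a=v_i/\lambda$. By \eqref{Eq_vi}, $\lambda^{-1}\leq[a]\leq2\lambda^{-1}\leq N^{-14}$, and so $\|\sqrt a\|_E\leq1/A\leq r$. The group $\Gamma$ contains $-\mathrm{Id}$, and $\mathcal AP(u)=Q(u^2)$. Averaging \eqref{Eq_gap} and using \eqref{Eq_quadratic}, we get
$$\Psi(a)\geq Q(a)+\mathcal A\Pi(\sqrt a)\geq\lambda^{-2}-2N\lambda^{-3}.$$
On the other hand, (ii), (iii) and \eqref{Eq_quadratic} give
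$$\Psi(a)\leq2N\lambda^{-3}+\lambda^{-2}H_2(v_i)+\sum_{j\geq3}\Big(\frac{2N}{\lambda}\Big)^j\leq\lambda^{-2}H_2(v_i)+18N^3\lambda^{-3}.$$
Therefore $H_2(v_i)\geq1-20N^3\lambda^{-1}\geq3/4$, as required.
\end{proof}

The two main results now differ only in the choice of $\mathcal I$. In the first one we let $J$ tend to infinity for each fixed $q$.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $\mathcal I$ be the set of all pairs $(q,J)$ with $q\geq q_0$ and $J\geq1$. We have seen that $X_{\mathcal I}$ has a $1$-unconditional basis and a separating polynomial of degree four. By Lemma \ref{Lem_smooth}, it is superreflexive and has a $C^k$-smooth norm for every $k\in\N$.

Let $\vertiii{\cdot}$ be an equivalent norm, and let $\varphi$, $x$, $r$ and $\Pi$ be given by Lemma \ref{Lem_variational}. Suppose that $\vertiii{\cdot}$ has Taylor expansions of all orders at $x$, as it would if it were $C^\infty$-smooth. Then so does $\varphi$; denote its Taylor terms by $T_j$, $j\in\N$.

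First choose $q\geq\max\{q_0,32\|T_4\|\}$. This determines $m=m_q$. From the expansion of order $2m+2$ we obtain a constant $A$ satisfying the hypotheses of Theorem \ref{Thm_main}. Since $A$ does not depend on $J$, we can then choose $J$ with $N=(8m)^J\geq11A^2$. This contradicts Theorem \ref{Thm_main}.
\end{proof}

For the second result we keep a single, sufficiently large value of $J$ for each $q$. The resulting space is a $1$-complemented subspace of the previous one.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Increasing the numbers $\mu_j$ only strengthens the statement, so we may assume that $\{\mu_j\}_{j\in\N}$ is increasing and that $\mu_j\geq j!$. The assertion on analytic norms is then a consequence of the last assertion of the theorem. For each $q\geq q_0$, choose $J_q$ such that
$$(8m_q)^{J_q}\geq q\,\mu_{2m_q+2}^{12},$$
and let $\mathcal I=\{(q,J_q)\colon q\geq q_0\}$. As before, $X_{\mathcal I}$ has a $1$-unconditional basis and a separating polynomial of degree four. By Lemma \ref{Lem_smooth}, it is superreflexive and has a $C^\infty$-smooth norm.

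Let $\vertiii{\cdot}$ be an equivalent $C^\infty$-smooth norm, and let $\varphi$, $x$, $r$ and $\Pi$ be given by Lemma \ref{Lem_variational}. Suppose that $\|D^j\vertiii{\cdot}\|\leq C^j\mu_j$ for all $j\in\N$ on the closed ball of radius $\delta>0$ around $x$. We may assume that $C\geq1$ and that $\vertiii{\cdot}\leq C$ on this ball. By the Leibniz rule,
$$\|D^j\varphi\|\leq6^jC^{j+6}\mu_j^6\leq(6C^7\mu_j^6)^j\qquad(j\in\N)$$
on the same ball. Put $C'=\max\{6C^7,1/\delta,1/r,\|\Pi\|^{1/2}\}$, and let $T_j$ be the Taylor terms of $\varphi$ at $x$. By Taylor's theorem, for every $q\geq q_0$ the hypotheses of Theorem \ref{Thm_main} hold for the pair $(q,J_q)$ with
$$A=C'\mu_{2m_q+2}^6.$$
If $q\geq\max\{q_0,32\|T_4\|,11(C')^2\}$, then $q\geq32\|T_4\|$ and $N\geq q\,\mu_{2m_q+2}^{12}\geq11A^2$. This contradicts Theorem \ref{Thm_main}.
\end{proof}

\end{document}
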